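\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\pl}{pl}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\inprod}[2]{\langle #1, #2 \rangle}
\newcommand{\mat}[1]{\mathcal{M}_{n}(#1)}
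\newcommand{\symmat}[1]{\mathcal{M}^s_{n}(#1)}
\newcommand{\asymmat}[1]{\mathcal{M}^{as}_{n}(#1)}
\allowdisplaybreaks[3]

\title[Sharp estimates for rotationally invariant ensembles]{Sharp total variation estimates for traces of powers in rotationally invariant ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an $n\times n$ random matrix whose law is invariant under the Hilbert--Schmidt rotations of the space of general, Hermitian, or antihermitian matrices, real or complex. We determine, up to universal constants, the total variation distance between the first $m$ traces of powers of $X$ and their Gaussian limit, with no restriction on the growth of $m$ or on the law of $\norm{X}$. Apart from an explicit term depending on $\norm{X}$, the distance has order $m^{5/2}/n$ for general matrices and $m^3/n$ in the other cases. For general matrices we also find its exact limit in the critical window $m\asymp n^{2/5}$.
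\end{abstract}

\maketitle

\section{Introduction}

For many random matrix ensembles, any fixed number of traces of powers are asymptotically jointly Gaussian. This paper determines how many of them are jointly Gaussian, and how accurately, when the ensemble is \emph{rotationally invariant}. This means that its law is preserved by every linear isometry of a real vector space of matrices equipped with the Hilbert--Schmidt norm. Examples are the Ginibre ensembles, the GOE and GUE, and the fixed trace ensembles, which are uniform on a sphere.

Meckes and Meckes \cite{MM} proved a multivariate central limit theorem for the first $m$ traces in these ensembles. Their error bound is $\kappa_m/n$ for $C^2$ test functions, with an unspecified constant $\kappa_m$, and it assumes concentration of all moments of the norm of the matrix. We pass from smooth test functions to total variation, find the optimal dependence on $m$, remove the moment assumptions, and prove a matching lower bound for each individual ensemble.

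Central limit theorems for non-Hermitian matrices with independent entries are proved in \cite{CES,NP,RS,RV}, and Chatterjee \cite{Ch} gives total variation bounds for a single statistic. Moments of the trace of one high power of a complex Ginibre matrix are studied in \cite{SD}. For $\beta$-ensembles on the line, Johansson's theorem \cite{Jo} was made quantitative by Lambert, Ledoux and Webb \cite{LLW}, whose Wasserstein bound for $m$ statistics has order $m^{8+\eta}n^{-1+\eta}$ for smooth potentials. Angst, Herry, Malicet and Poly \cite{AHMP} obtained the rate $1/n$, in total variation for one statistic and in Wasserstein distances for several. Total variation bounds for a growing number of traces are known on the classical compact groups \cite{CJ,JL}, where convergence is much faster. As far as we know, the dependence on $m$ found below is new even for the Gaussian ensembles.

We now set up the statements. As in \cite{MM}, $\mat{\mathbb F}$, $\symmat{\mathbb F}$ and $\asymmat{\mathbb F}$ are the general, Hermitian and antihermitian $n\times n$ matrices over $\mathbb F=\R$ or $\C$, with inner product $\inprod{A}{B}=\Re\tr(AB^*)$ and norm $\norm{\cdot}$. Multiplication by $i$ makes an antihermitian matrix Hermitian, so there are five spaces $V$ to consider. We attach the following constants to them, and put $\mu_p=0$ for odd $p$.
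\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$V$&$\mat{\C}$&$\mat{\R}$&$\symmat{\C}$&$\symmat{\R}$&$i\asymmat{\R}$\\
\hline\hline
$v$&$1/2$&$1$&$1$&$2$&$2$\\
\hline
$\mu_p$, $p$ even&$0$&$1$&$0$&$1$&$(-1)^{p/2}$\\
\hline
\end{tabular}
\end{center}
In the first two cases let $W_p(X)=\tr X^p$ and $I_m=\{1,\dots,m\}$. In the three Hermitian cases we use the Chebyshev polynomials $\sT_p(2\cos\vartheta)=2\cos p\vartheta$, which diagonalize the limiting covariance \cite{Jo}, and let
\[
W_p(X)=\tr\sT_p(X)+n\delta_{p2}.
\]
Here $W_2=\norm{X}^2-n$ need not be close to Gaussian, so as in \cite{MM} we omit it and take $I_m=\{1,\dots,m\}\setminus\{2\}$. For $i\asymmat{\R}$ we also omit the odd $p$, for which $W_p=0$.

Let $Z_1,Z_2,\dots$ be independent Gaussian variables with means $\mu_p$. They are real with variance $vp$, except for $\mat{\C}$, where they are circular complex with $\E|Z_p|^2=p$. For a rotationally invariant $X$ in $V$ put
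\[
\Delta_m=\dtv\big((W_p(X))_{p\in I_m},(Z_p)_{p\in I_m}\big),\qquad R=\norm{X}/\sqrt n .
\]
To simplify notation we take $X\ne0$ almost surely. (An atom at $0$ only adds its mass, up to constants, to both sides of our estimates.) We write $a\asymp b$ if $a/b$ lies between two positive universal constants, and $n_0$ denotes a universal constant.

\begin{thm}\label{T:general}
Let $X$ be rotationally invariant in $\mat{\C}$ or $\mat{\R}$, let $n\ge n_0$ and $m\ge3$, and put $Y=m^{3/2}\log R$. Then
\[
\Delta_m\asymp\min\Big\{1,\ \frac{m^{5/2}}{n}+\E\min\{1,Y^2\}+\big|\E\, Y\I_{|Y|\le1}\big|\Big\}.
\]
In particular, along a sequence with $n\to\infty$, we have $\Delta_m\to0$ if and only if $m=o(n^{2/5})$ and $m^{3/2}(R-1)\to0$ in probability.
\end{thm}

Both $\min\{1,Y^2\}$ and $Y\I_{|Y|\le1}-\frac12m^{3/2}(R^2-1)$ are $O(m^3(R^2-1)^2)$. Hence, if $\E R^2=1$,
\[
\Delta_m\le C\big(m^{5/2}/n+m^3\var R^2\big).
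\]
For the Ginibre and fixed trace ensembles this gives $\Delta_m\asymp\min\{1,m^{5/2}/n\}$. The hypotheses of \cite[Theorem 2]{MM} are $\E R^2=1$ and $|\E R^k-1|\le\alpha_k/n$ for all $k$. The case $k=4$ alone gives $\Delta_m\le C(1+\alpha_4)m^3/n$, and the example $R^2=1\pm n^{-1/2}$ shows that $m^3$ is optimal in that class. The bound of \cite{MM} for unbounded test functions is recovered at the end of Section \ref{S:general}.

The next result describes the transition at $m\asymp n^{2/5}$ exactly.

\begin{thm}\label{T:window}
For each $n$ let $X$ be rotationally invariant in $\mat{\mathbb F}$, with $\mathbb F$ fixed. Suppose that $m^{5/2}/n\to\theta\in(0,\infty)$ and that the law of $Y$ converges vaguely to a measure $\varpi$ on $\R$ (as it always does along a subsequence). Then
\[
\Delta_m\longrightarrow1-\E\min\Big\{1,\ e^{\sigma\xi_1-\sigma^2/2}\int e^{\varsigma y\xi_2-\varsigma^2y^2/2}\,\varpi(dy)\Big\},
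\qquad\sigma^2=\frac{\theta^2}{60v},\quad\varsigma^2=\frac2{3v},
\]
where $\xi_1,\xi_2$ are independent standard Gaussian variables. If instead $m/n^{2/5}\to\infty$, then $\Delta_m\to1$ whatever the law of $R$.
\end{thm}

For the Ginibre and fixed trace ensembles the limit is $\erf(\theta/\sqrt{240})$ in the complex case and $\erf(\theta/\sqrt{480})$ in the real case. A profile of the same shape, also produced by a cubic statistic, occurs in the transition from Wishart matrices to the GOE \cite{RR}.

For Hermitian matrices the exponent and the effect of the norm are both different.

\begin{thm}\label{T:herm}
Let $X$ be rotationally invariant in $\symmat{\C}$, $\symmat{\R}$ or $i\asymmat{\R}$, and let $n\ge n_0$ and $m\ge4$. Then
\[
\Delta_m\asymp\min\Big\{1,\ \frac{m^3}{n}+\E\min\{1,nm\log^2R\}\Big\}.
\]
In particular, as $n\to\infty$, we have $\Delta_m\to0$ if and only if $m=o(n^{1/3})$ and $\sqrt{nm}\,(R-1)\to0$ in probability. If $m/n^{1/3}\to\infty$, then $\Delta_m\to1$ whatever the law of $R$.
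\end{thm}

The hypotheses of \cite[Theorems 4 and 5]{MM} make the second term $O(m/n)$, so the distance then has order $\min\{1,m^3/n\}$. We do not identify the limit of $\Delta_m$ when $m\asymp n^{1/3}$.

As in \cite{LLW,MM}, the proofs use the fact that the traces are approximate eigenfunctions of a diffusion operator. In place of Stein's equation we estimate a localized Fisher information, using the integration by parts formula of Malliavin calculus; see \cite{BC,NN} for related arguments in fixed dimension. The required moment bounds come from the genus expansion, reduced to diagrams in the manner of Feldheim and Sodin \cite{FS}. Section \ref{S:common} contains the arguments that do not depend on $V$. Theorems \ref{T:general}, \ref{T:window} and \ref{T:herm} are proved in Sections \ref{S:general}, \ref{S:window} and \ref{S:herm}, respectively.

\section{Common framework: The Gaussian ensemble}\label{S:common}

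For an array $A$, $\norm{A}$ is the Euclidean norm of its entries and $\norm{A}_q=(\E\norm{A}^q)^{1/q}$. Joint cumulants are denoted by $\kappa$. The Hellinger distance $d_H(\nu,\gamma)^2=\int(\sqrt{d\nu}-\sqrt{d\gamma})^2$ satisfies $\dtv\le d_H$ and
\begin{equation}\label{E:hell}
\Big|\int f\,d(\nu-\gamma)\Big|\le d_H(\nu,\gamma)\big(\norm{f}_{L^2(\nu)}+\norm{f}_{L^2(\gamma)}\big).
\end{equation}
We put $\eps=m^{5/2}/n$ for general matrices and $\eps=m^3/n$ for Hermitian ones. Since $\Delta_m$ is nondecreasing in $m$, the bound $\Delta_m\ge c\min\{1,\eps\}$ for $n\ge n_0$ will follow once we rule out sequences of triples $(n,m,X)$ with
\begin{equation}\label{E:absurd}
\eps\to0\qquad\text{and}\qquad\Delta_m=o(\eps).
\end{equation}

Let $G\in V$ be independent of $R$, with independent $N(0,v/n)$ coordinates in an orthonormal basis. Define a real vector $F=F(G)$ as follows. For $p\in I_m$, the variable $(W_p(G)-\mu_p)/\sqrt{vp}$ is a coordinate $F_a$ of \emph{degree} $\lambda_a=p$; for $\mat{\C}$ its real and imaginary parts are two such coordinates. There is one further coordinate,
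\[
F_0=(\norm{G}^2-\E\norm{G}^2)/\sqrt{2v},\qquad\lambda_0=2.
\]
In the Hermitian cases $F_0=(W_2-\mu_2)/\sqrt{2v}$. Let $\nu$ be the law of $F$, let $\gamma$ be the standard Gaussian measure on the same space, and let $\gamma'$ be its marginal on the coordinates $a\ne0$. If $\nu_X$ is the law of $(F_a(X))_{a\ne0}$, then $\Delta_m=\dtv(\nu_X,\gamma')$.

There is a group of affine maps $\cS_u$ with $F(e^uG)=\cS_uF(G)$. Define $S=S(x_0)>0$ by $nS^2=\E\norm{G}^2+\sqrt{2v}\,x_0$ when the right side is positive, and by $S=1$ otherwise. Put
\begin{equation}\label{E:U}
U=\log R-\log S(x_0),\qquad\text{and note that}\qquad\norm{\log S}_{L^2(\gamma)}\le C/n.
\end{equation}
By rotational invariance $X$ has the law of $R\sqrt n\,G/\norm{G}$. Thus $\nu_X$ is the law of $((\cS_Ux)_a)_{a\ne0}$ when $x\sim\nu$ is independent of $R$. Let $\gamma_X$ be the law of the same vector when $x\sim\gamma$. Then
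\begin{equation}\label{E:transfer}
\dtv(\nu_X,\gamma_X)\le d_H(\nu_X,\gamma_X)\le d_H(\nu,\gamma).
\end{equation}

\bigskip

To bound the right side, define
\[
D_af=\frac{v}{n\lambda_a}\inprod{\nabla F_a}{\nabla f},\qquad
E_a=\frac1{\lambda_a}\Big(\inprod{G}{\nabla F_a}-\frac vn\dv\nabla F_a\Big)-F_a .
\]
Gaussian integration by parts gives
\begin{equation}\label{E:ibp}
\E D_af=\E(F_a+E_a)f.
\end{equation}
Put $K_{ab}=D_aF_b-\delta_{ab}$, $B_{abc}=D_cK_{ab}$ and $B^\circ_a=\sum_bB_{abb}$.

\begin{prop}\label{P:fisher}
Suppose that, for some $\eta\le\eta_0$,
\[
\norm{K}_4,\ \norm{B}_4,\ \norm{B^\circ}_2,\ \norm{E}_2\le\eta,\qquad
\sum_{a,b,c}|\kappa(K_{ab},F_b,K_{ac},F_c)|\le\eta^2 .
\]
Then $\norm{\E F}$, $\norm{\E FF^T-I}_{op}$ and $d_H(\nu,\gamma)$ are at most $C\eta$. Moreover there is a function $h\ge0$ with
\[
h\gamma\le\nu,\qquad1-\int h\,d\gamma\le C\,\E\tr(KK^T)^2,\qquad\int\norm{\nabla\sqrt h}^2d\gamma\le C\eta^2 .
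\]
The constant $C$ depends only on $\eta_0$.
\end{prop}

\begin{proof}
By \eqref{E:ibp}, $\E F=-\E E$ and $\Sigma:=\E FF^T=I+\E K-\E EF^T$. Hence $\norm{\Sigma-I}_{op}\le\eta+\eta\norm{\Sigma}_{op}^{1/2}$, which gives the first two bounds.

We claim that $\norm{KF}_2\le C\eta$. With primes denoting centered variables, $KF=K\,\E F+(\E K)F'+K'F'$, and the first two terms are $O(\eta)$ in $L^2$. The mean $\E KF=\E B^\circ-\E KE$ is also $O(\eta)$. Finally, the variance of $(K'F')_a$ equals
\[
\sum_{b,c}\big[\cov(K_{ab},K_{ac})\cov(F_b,F_c)+\cov(K_{ab},F_c)\cov(K_{ac},F_b)+\kappa(K_{ab},F_b,K_{ac},F_c)\big].
\]
Each of the first two sums is at most $\norm{\Sigma}_{op}\sum_b\var K_{ab}$. For the second, use Cauchy--Schwarz and $\sum_c\cov(f,F_c)^2\le\norm{\Sigma}_{op}\var f$. Summing over $a$ proves the claim.

Let $\chi=\psi(\tr(KK^T)^2)$, where $\psi$ is smooth with values in $[0,1]$, equal to $1$ on $[0,1/32]$ and to $0$ on $[1/17,\infty)$. On the support of $\chi$ we have $\norm{K}_{op}<1/2$. There $\tau=I+K$ satisfies $\norm{\tau^{-1}}_{op}\le2$ and $\norm{\tau^{-1}-I}\le2\norm{K}$, and the vector $D\chi=(D_a\chi)_a$ has norm at most $C\norm{B}$. For a smooth compactly supported $\phi$, the chain rule gives $(\partial_b\phi)(F)=\sum_a(\tau^{-1})_{ba}D_a[\phi(F)]$. Multiplying by $\chi^2$ and applying \eqref{E:ibp}, we obtain
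\[
\E\,\chi^2\big(\nabla\phi(F)-F\phi(F)\big)=\E\,\chi\,\phi(F)\,\tau^{-1}w,
\]
where
\[
w=\chi(E-KF+y)-2D\chi,\qquad y_a=\sum_{b,c}B_{abc}(\tau^{-1})_{bc}.
\]
Since $\norm{y}\le\norm{B^\circ}+2\norm{B}\norm{K}$ on the support of $\chi$, we have $\norm{w}_2\le C\eta$. So the image $\nu'$ of $\chi^2\Prob$ under $F$ satisfies
\[
\Big|\int(\dv\phi-x\cdot\phi)\,d\nu'\Big|\le C\eta\norm{\phi}_{L^2(\nu')}
\]
for all test vector fields $\phi$. This is the dual form of a bound on the Fisher information relative to $\gamma$: it says that $\nu'=h\gamma$ with $\norm{\nabla\sqrt h}_{L^2(\gamma)}\le C\eta$. Clearly $\nu'\le\nu$, and Markov's inequality bounds the missing mass $\alpha=1-\int h\,d\gamma$ by $32\,\E\tr(KK^T)^2\le32\eta^4$. Lastly $d_H(\nu,\nu')^2\le\alpha$, and by the Gaussian Poincar\'e inequality
\[
d_H(\nu',\gamma)^2\le2-2\Big(\int\sqrt h\,d\gamma\Big)^2=2\alpha+2\var_\gamma\sqrt h\le C\eta^2.\qedhere
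\]
\end{proof}

\bigskip

The hypotheses of Proposition \ref{P:fisher} will be checked by Wick's formula. Represent the trace of a word in $G$ and $G^*$ by a polygon, with one side for each letter and one summation index at each corner. The joint cumulant of $k$ traces is a sum over the connected \emph{gluings} of the $k$ polygons, in which the sides are identified in pairs. The glued sides form a graph on a closed surface. Its \emph{excess} $s$, the number of edges minus the number of vertices, is at least $k-2$ by Euler's formula. The weights are as follows.
\begin{itemize}
\item For general matrices, a side carrying $G_{ij}$ or $\overline{G_{ij}}$ is directed from $i$ to $j$. Identifications must respect directions, and over $\C$ they must pair a letter $G$ with a letter $G^*$. The weight is $n^{-s}$.
\item For Hermitian matrices, $\E G_{ij}G_{kl}=\frac1n(\delta_{il}\delta_{jk}+\omega\delta_{ik}\delta_{jl})$, where $\omega=0,1,-1$ for $\symmat{\C}$, $\symmat{\R}$, $i\asymmat{\R}$. The weight is $n^{-s}$ times a factor $\omega$ for each \emph{twisted} identification, meaning one that uses the second term.
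\end{itemize}

A corner between $G$ and $G^*$ is a \emph{turn}; in the Hermitian cases there are none. Mark all turns, and mark one corner in each polygon without turns. The marks cut the boundaries into $r$ \emph{strands}. Call a vertex of a connected gluing \emph{special} if it contains a marked corner or has degree other than $2$. The special vertices cut the graph into $\varrho$ paths, which we call \emph{ribbons}. Each ribbon is traversed twice by strands. Let $H$ be the multigraph whose vertices are the strands and in which each ribbon is an edge joining the strands that traverse it. Let $b$ be the number of bipartite components of $H$, and put
\[
f=\varrho-r+b .
\]

\begin{lemma}\label{L:count}
If all strands have length at most $m$, there are at most $C_r^{f+1}m^f$ connected gluings with a given value of $f$. In at most $C_r^{f+1}a\,m^{f-1}$ of them does a given strand of length $a$ lie on an even cycle of $H$.
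\end{lemma}

\begin{proof}
A gluing is determined by the lengths of its ribbons and by its scheme, which lists the ribbons traversed by each strand, in order and with directions. There are at most $4^\varrho(2\varrho-1)!!\,2^\varrho\le16^\varrho\varrho!$ schemes with $\varrho$ ribbons, and $\varrho\le f+r$.

Given the scheme, the ribbon lengths satisfy one linear equation for each strand. The matrix of this system is the unsigned incidence matrix of $H$, which has rank $r-b$. So some $f$ of the lengths determine the rest. They are positive integers with sum at most $rm$, which leaves at most $(rm)^f/f!$ choices. This proves the first bound.

Alternating signs along an even cycle give a vector in the kernel of the system. In the second situation we may therefore take one of the $f$ free lengths on the given strand, leaving at most $a(rm)^{f-1}/(f-1)!$ choices.
\end{proof}

\section{Ensembles in $\mat{\C}$ and $\mat{\R}$}\label{S:general}

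In this section and the next, $\eps=m^{5/2}/n$ is bounded by a fixed constant and $n$ is large. In particular $m^2/n$ is as small as we wish.

A word has \emph{type} $0$ if it is $G^a$ or $G^{*a}$ with $1\le a\le m$. It has type $j\ge1$ if it is given as a product of $2j$ blocks $G^a$ or $G^{*a}$ with $0\le a\le m$. A list of words is \emph{resonant} if its exponents $a_i$ satisfy $\sum\pm a_i=0$ for some choice of signs. Put $\ell=1+\min a_i$ for a resonant list, and $\ell=1$ otherwise.

\begin{lemma}\label{L:words}
Let the types of $w_1,\dots,w_k$ have sum $J$. For $s\ge0$ there are at most $C^{s+1}\ell m^{J+2s}$ connected gluings of excess $s$, where $C$ depends only on $k$ and $J$. Moreover
\[
|\kappa(\tr w_1,\dots,\tr w_k)|\le C\ell m^J(m^2/n)^{k-2}\quad(k\ge2),\qquad
\E\tr w=n\pl(w)+O(\ell m^J).
\]
Here $\pl(w)=0$ unless $w$ contains equally many letters $G$ and $G^*$, $\pl(G^{*a}G^{a'})=\delta_{aa'}$, and $0\le\pl(w)\le C\ell$ for words of type $2$.
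\end{lemma}

\begin{proof}
Empty words are trivial, so assume there are none. Let the special vertex $z$ have degree $d_z$ and contain $j_z$ marks, of which $t_z$ are turns. Let $t=\sum t_z\le2J$. As we go around $z$, the edges switch between incoming and outgoing exactly at the corners that are not turns. Hence $d_z\equiv t_z\pmod2$. Two ribbons separated by such a corner lie on a common strand, so the ribbons at $z$ belong to at most $\max\{1,t_z\}$ components of $H$. Since the gluing is connected, the number $b'$ of components of $H$ is at most $1+\sum(t_z-1)_+$. Using $\varrho=\sum d_z/2$, $s=\sum(d_z/2-1)$ and $r=\sum j_z$, we find
\[
f-2s-\frac t2-1\le(b-b')+\sum_z\Big[2-\frac{d_z+t_z}2-j_z+(t_z-1)_+\Big].
\]
Every bracket is nonpositive. Indeed, if $j_z=0$ then $d_z\ge4$, while if $j_z\ge1$ then $d_z+t_z\ge2$ and $j_z-(t_z-1)_+\ge1$. Thus $f\le2s+J+1$.

Suppose that equality holds. Then $t=2J$, so the strands are the blocks. Also $b=b'$, so $H$ is bipartite. The two classes of strands have equal total length, so the list is resonant. Finally, every turn is a leaf of the graph, and every other mark lies at a vertex of degree $2$ whose second corner is unmarked.

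We claim that every strand then lies on a cycle of $H$, unless the graph is a single ribbon with two leaves. In a polygon with turns, consecutive strands share the ribbon ending at the leaf between them. These ribbons are distinct and form a cycle of $H$. In a polygon without turns, the first and last ribbons of its strand both join it to the strand containing the unmarked corner opposite its mark. They are distinct, since otherwise $H$ would be a single loop. So they form a cycle of length $2$.

The first assertion follows from Lemma \ref{L:count}, with its second part applied to the shortest strand in the case of equality. Summing over $s\ge k-2$ gives the cumulant bounds. The excess $s=-1$ occurs only for $k=1$, and $\pl(w)$ is the number of these gluings. They are trees, in which each letter $G$ is paired with a letter $G^*$, and they are paths if $J=1$. If $J=2$, then $f\le1$, and the argument above gives $\pl(w)\le C\ell$.
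\end{proof}

\begin{lemma}\label{L:general}
Proposition \ref{P:fisher} applies with $\eta=C\eps$.
\end{lemma}

\begin{proof}
First let $a,b,c\ne0$ have degrees $p,q,r$. Write $F_a=(vp)^{-1/2}\Re\zeta_a(W_p-\mu_p)$ with $\zeta_a\in\{1,-i\}$. Then $\nabla F_a=\sqrt{p/v}\,\overline{\zeta_a}G^{*(p-1)}$, so
\[
K_{ab}=\sqrt{q/p}\,\Re(\overline{\zeta_a}\zeta_bA_{pq}),\qquad A_{pq}=\tfrac1n\tr(G^{*(p-1)}G^{q-1})-\delta_{pq}.
\]
Over $\C$ the $F_a$ are harmonic and $E_a=0$. Over $\R$, computing the Laplacian gives $E_a=-p^{-1/2}\sum_{i+j=p}A_{ij}$. Lemma \ref{L:words} with $k=1,2,4$ gives $\norm{F_a}_4\le C$ and $\norm{A_{pq}}_4\le Cm(\sqrt p+p\delta_{pq})/n$. Hence
\begin{equation}\label{E:K}
\norm{K_{ab}}_4\le C(m^{3/2}+m^2\delta_{pq})/n,\qquad\norm{E_a}_2\le Cm^2/n .
\end{equation}
With $J=2$ and $\ell\le p$, it also gives $|\kappa(K_{ab},F_b,K_{ac},F_c)|\le Cm^6/n^4$. Since $m^9/n^4\le\eps^2$, these bounds sum as required.

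Next, $B_{abc}$ is $n^{-2}\sqrt{vq/(pr)}$ times a sum of fewer than $2m$ terms $\Re(\zeta\tr w)$ with $|\zeta|=1$. Each $w$ arises from $G^{*(p-1)}G^{q-1}$ by replacing one letter by $G^{r-1}$ or $G^{*(r-1)}$. It has type $2$ and an exponent less than $\min\{p,r\}$, so
\[
\norm{\tr w-\E\tr w}_4\le Cm^2\sqrt{\min\{p,r\}},\qquad|\E\tr w|\le Cn\min\{p,r\}.
\]
Call $(p,q,r)$ \emph{close} if $|p\pm q\pm r|\le4$ for some signs. If the triple is not close, then all the $\pl(w)$ vanish and only $O(1)$ of the words are resonant, so $\sum_w|\E\tr w|\le Cm^3$. Therefore
\[
\norm{B_{abc}}_4\le C\frac{m^{3/2}}n\I_{\text{close}}+C\frac{m^3}{n^2}\sqrt{\frac m{\max\{p,r\}}}.
\]
There are $O(m^2)$ close triples, so the squares sum to $O(m^5/n^2+m^9/n^4)=O(\eps^2)$. The triple $(p,q,q)$ is close only if $p\le4$ or $|p-2q|\le4$. Thus $\sum_{b\ne0}\norm{B_{abb}}_2$ is $O(\eps)$ for $p\le4$ and $O(m^2/n)$ otherwise, which suffices for $B^\circ$.

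It remains to include the index $0$. We have $E_0=0$ and $D_0f=n^{-1}\sqrt{v/2}\,\inprod{G}{\nabla f}$. By Euler's identity for homogeneous functions, $K_{0b}$ and $K_{b0}=2K_{0b}/\lambda_b$ are deterministic multiples, of size $O(m/n)$, of $F_b$ plus a bounded constant. Likewise an entry of $B$ with an index $0$ is $O(m/n)$ times an entry of $I+K$ with the other two indices. These entries contribute $O(m^2/n)$ to the norms of $K$, $B$ and $B^\circ$. By H\"older's inequality and \eqref{E:K}, the $O(m^2)$ cumulants involving the index $0$ are each $O(m^3/n^2)$.
\end{proof}

We next identify the leading deviation from $\gamma$. Let $w_p$ be the linear function of $x$ with $w_p(F)=W_p-\mu_p$. Let $\Pi_j$ be the projection of $L^2(\gamma)$ onto the $j$th Wiener chaos, and put
\[
Q=\frac1{2vn}\,\Pi_3\sum_{p+q\le m}\Re(w_pw_q\overline{w_{p+q}}),\qquad\text{so that}\qquad
\int Q^2d\gamma=\frac1{2vn^2}\sum_{p+q\le m}pq(p+q).
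\]
The last quantity is asymptotic to $\eps^2/(60v)$ as $m\to\infty$.

\begin{lemma}\label{L:moments}
For every polynomial $\phi$ of degree at most $d$,
\[
\int\phi\,d\nu=\sum_{0\le j\le d/3}\frac1{j!}\int\phi\,\Pi_{3j}(Q^j)\,d\gamma+O_d\big(m^{-1/3}\norm{\phi}_{L^2(\gamma)}\big).
\]
\end{lemma}

\begin{proof}
Consider gluings of $k$ words of type $0$, of lengths $p_1,\dots,p_k$. All vertex degrees are even. If $s=0$, the graph is a cycle, and these gluings give exactly the means and covariances of the $Z_p$.

If $s=1$, the graph consists of two directed cycles, of lengths $p$ and $q$ say, with one common vertex. The four corners at that vertex join each incoming edge to each outgoing edge once. Up to exchanging $p$ and $q$, the polygons therefore have lengths $(2p+2q)$, $(2p+q,q)$ or $(p,q,p+q)$. Only the last list is resonant. It has $pq(p+q)$ such gluings, which contribute $pq(p+q)/n$ to $\kappa(W_p,W_q,\overline{W_{p+q}})$. Let $\kappa^*$ be the resulting contribution to the third cumulant tensor of $F$. Then $Q=\frac16\Pi_3\sum\kappa^*_{abc}x_ax_bx_c$.

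We bound all the other gluings by Lemma \ref{L:words}. In a resonant list the largest length has $O(1)$ possible values given the others, and $\ell^2$ is at most four times the product of the two largest lengths. So the squared norm of the remaining contribution to the $k$th cumulant tensor is at most
\[
C\Big(\frac{m^2}n\Big)^2\sum\frac1{p_1\cdots p_k}+C\Big(\frac{m^2}n\Big)^4\sum_{\text{resonant}}\frac{\ell^2}{p_1\cdots p_k}
\le C\Big(\frac{m^4}{n^2}+\frac{m^9}{n^4}\Big)\log^km\le C\frac{\log^km}m .
\]
For homogeneous polynomials $P_1,\dots,P_k$ of total degree $d'$, tilting the law of $G$ by $e^{z\norm{G}^2}$ shows that $\kappa(\norm{G}^2,P_1,\dots,P_k)=\frac{vd'}n\kappa(P_1,\dots,P_k)$. Hence the entries involving $F_0$, other than $\var F_0=1$, have total norm $O(m^{3/2}/n)=O(1/m)$.

Let $\kappa^{(k)}$ be the difference between the $k$th cumulant tensors of $\nu$ and $\gamma$. We have shown that $\norm{\kappa^{(k)}-\delta_{k3}\kappa^*}=O_k(m^{-1/3})$. The lemma now follows from the moment-cumulant formula
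\[
\int\phi\,d\nu=\int\exp\Big(\sum_k\frac1{k!}\kappa^{(k)}\cdot\nabla^k\Big)\phi\,d\gamma,
\]
because $\norm{\int\nabla^k\phi\,d\gamma}\le\sqrt{k!}\,\norm{\phi}_{L^2(\gamma)}$ and $\int(\frac16\kappa^*\cdot\nabla^3)^j\phi\,d\gamma=\int\phi\,\Pi_{3j}(Q^j)\,d\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:general}]
Put $\delta=\E\min\{1,Y^2\}+|\E\,Y\I_{|Y|\le1}|$. We first show that for $\eps\le1$,
\begin{equation}\label{E:radial}
c\delta-C\eps\le\Delta_m\le C(\delta+\eps).
\end{equation}
For $a\ne0$ we have $(\cS_ux)_a=e^{\lambda_au}(x_a+\beta_a)-\beta_a$, where $\beta_a=\mu_{\lambda_a}/\sqrt{v\lambda_a}$. Let $\gamma_u=\rho_u\gamma'$ be the image of $\gamma'$ under $\cS_u$. Then
\begin{equation}\label{E:rho}
\log\rho_u=\sum_{a\ne0}\Big[\tfrac12x_a^2-\tfrac12(\cS_{-u}x)_a^2-\lambda_au\Big].
\end{equation}
At $u=0$ the first derivative is $\sum\lambda_a(x_a^2-1+\beta_ax_a)$, which is $O(m^{3/2})$ in $L^2$, and the second derivative is $O(m^3)$ in $L^1$. By the group property, the measures $\partial_u\gamma_u$ and $\partial_u^2\gamma_u$ therefore have total variation $O(m^{3/2})$ and $O(m^3)$ for every $u$. Since $\gamma_X=\E\gamma_U$, it follows from \eqref{E:U}, \eqref{E:transfer} and Lemma \ref{L:general} that
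\[
|\Delta_m-\Delta'|\le C\eps,\qquad\text{where }\Delta'=\dtv(\E\gamma_{\log R},\gamma').
\]
Taylor's formula on the event $|Y|\le1$ gives $\Delta'\le C\delta$.

For the reverse bound consider
\begin{equation}\label{E:L}
L=m^{-3/2}\sum_{\lambda_a\text{ odd}}\lambda_a\log|x_a| .
\end{equation}
It has bounded variance under $\gamma'$, and $L\circ\cS_u=L+c_mm^{3/2}u$ with $c_m\asymp1$. Comparing the characteristic functions of $L$ under the two measures, we get $|\E e^{itY}-1|\le C\Delta'$ for $|t|\le t_0$, where $t_0>0$ is universal. Averaging the real part over $t\in[0,t_0]$ gives $\E\min\{1,Y^2\}\le C\Delta'$. The imaginary part at $t_0$ then gives $\delta\le C\Delta'$. This proves \eqref{E:radial}.

It remains to rule out \eqref{E:absurd}. Along such a sequence, \eqref{E:radial} shows that $m^{3/2}U\to0$ in probability. Let $P$ be the sum of $\Re(w_pw_q\overline{w_{p+q}})$ over $p\equiv1$, $q\equiv2\pmod4$ with $p+q\le m$, divided by its norm in $L^2(\gamma)$. That norm is $\asymp m^{5/2}$. All Wick weights are nonnegative, $\E W_q\ge\mu_q$, and odd traces are centered. So each summand has $\nu$-mean at least $pq(p+q)/n$, and $\int P\,d\nu\ge c\eps$. By hypercontractivity and Lemma \ref{L:moments}, $P$ is bounded in $L^4(\nu+\gamma)$.

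We also have, for $m|u|\le1$,
\begin{equation}\label{E:stable}
\norm{P\circ\cS_u-P}_{L^2(\gamma)}+\norm{Q\circ\cS_u-Q}_{L^2(\gamma)}\le Cm|u|.
\end{equation}
Indeed, $\cS_u$ multiplies each coordinate $a\neq0$ by $1+O(m|u|)$ and translates these coordinates by a vector of norm $O(m|u|)$. Both polynomials are orthogonal combinations of multilinear monomials and of terms $(x_a^2-1)x_c$, with at most two of the latter for each $c$.

Let $\phi$ be $P$ truncated to $[-M,M]$, and let $\Phi(x)$ be the average of $\phi(\cS_Ux)$ over $R$. Changing the signs of the coordinates with $\lambda_a\equiv1\pmod4$ shows that $P$, $\phi$ and $\Phi$ have $\gamma$-mean zero. Hence $|\int\Phi\,d(\nu-\gamma)|=|\int\phi\,d\nu_X|\le2M\Delta_m$. By \eqref{E:stable}, the bounded function $\Phi-\phi$ tends to zero in $\gamma$-probability, and so in $L^2(\nu+\gamma)$. Also $\norm{P-\phi}_{L^2(\nu+\gamma)}\le C/M$. Applying \eqref{E:hell} to $P-\Phi$ yields
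\[
c\eps\le\int P\,d(\nu-\gamma)\le2M\Delta_m+C\eps\big(M^{-1}+o(1)\big).
\]
For large fixed $M$ this contradicts \eqref{E:absurd}.
\end{proof}

\noindent\emph{Remark.} Fix $m$, assume the hypotheses of \cite[Theorem 2]{MM}, and let $f$ be measurable with $|f(x)|\le1+\norm{x}^2$. The derivative bound for \eqref{E:rho} gives $d_H(\gamma_u,\gamma')\le Cm^{3/2}|u|$, so $d_H(\nu_X,\gamma')\le C\eps$ when $R\equiv1$. Conditioning on $R$ and using \eqref{E:hell}, we get $\int f\,d\nu_X=\E\int f\,d\gamma_{\log R}+O(1/n)$ in general. Moreover $\int f\,d\gamma_{\log r}=\int f\,d\gamma'+c_f(r^2-1)+O((r^m-1)^2)$ for all $r>0$. Hence $\int f\,d(\nu_X-\gamma')=O(1/n)$, which contains that theorem.

\section{The critical window in $\mat{\C}$ and $\mat{\R}$}\label{S:window}

Assume now that $\eps\to\theta\in(0,\infty)$. We use the fourth moment theorems of Nualart--Peccati, Nualart--Ortiz-Latorre and Peccati--Tudor \cite[Theorems 5.2.7 and 6.2.3]{NPbook}. Suppose that the $f_n$ lie in a fixed Wiener chaos, their variances converge, and the contractions of their kernels tend to zero. Then $f_n$ is asymptotically normal and $\var\norm{\nabla f_n}^2\to0$. Two such sequences in different chaoses are asymptotically independent.

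View $\kappa^*$ as a matrix $M$ with rows indexed by $a$ and columns by $(b,c)$. Its entries are $O(1/m)$, with $O(m)$ nonzero entries in each row and $O(1)$ in each column. So $\norm{M}_{op}\to0$, and both contractions of $\kappa^*$ have norm $\norm{MM^T}\le\norm{M}_{op}\norm{M}\to0$. With $\Xi=m^{-3/2}\sum_{a\ne0}\lambda_a(x_a^2-1)$, it follows that under $\gamma$,
\begin{equation}\label{E:joint}
(Q,\Xi)\Longrightarrow(\sigma\xi_1,\varsigma\xi_2).
\end{equation}
Let $g=\exp(\min\{Q,M_n\}-\sigma^2/2)$, where $M_n\to\infty$ so slowly that $g$ is bounded in every $L^q(\gamma)$, $q<\infty$. Then $\int g\,d\gamma\to1$, and $\sqrt g$ is bounded in the Sobolev space $H^1(\gamma)$.

\begin{prop}\label{P:density}
The total variation of $\nu-g\gamma$ tends to zero.
\end{prop}

\begin{proof}
We first show that $\E\tr(KK^T)^2\to0$. The row and column of $K$ with index $0$ have norm $O(1/m)$ in $L^4$. The entries with $a,b\ne0$ and $\lambda_a=\lambda_b$ form a diagonal matrix with entries $O(m^{-1/2})$ in $L^4$. Both parts are negligible in the Schatten $4$-norm, so we remove them. What remains is a sum of $O(m^4)$ terms $\E K_{ab}K_{cb}K_{cd}K_{ad}$, each $O(m^{-4})$ by \eqref{E:K}.

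For all but $o(m^4)$ of these terms, the four degrees exceed $\sqrt m$ and no single factor or pair of factors is resonant, since each resonance is a nontrivial linear relation among the degrees. By Lemma \ref{L:words}, the cumulant of $k$ of the factors, with row degrees $p_i$, is at most $Cm^{-k}\ell\prod p_i^{-1/2}$. Here $\ell=1$ for $k\le2$, and $\ell\le\min p_i$ always. So these cumulants are $o(m^{-k})$, and the term is $o(m^{-4})$, as required.

The function $h$ of Proposition \ref{P:fisher} thus has $\int h\,d\gamma\to1$, and $\sqrt h$ is bounded in $H^1(\gamma)$. By the logarithmic Sobolev inequality, $h$ is uniformly integrable.

Next we compare moments. Let $H_j$ be the monic Hermite polynomials for $N(0,\sigma^2)$, and let $\mathcal N=\sum_jj\Pi_j$. Since $\norm{\nabla Q}^2\to3\sigma^2$ in every $L^q$,
\[
\mathcal NH_j(Q)=3QH_j'(Q)-\norm{\nabla Q}^2H_j''(Q)=3jH_j(Q)+o(1)\quad\text{in }L^2(\gamma).
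\]
Hence $H_j(Q)-\Pi_{3j}(Q^j)\to0$ in $L^2(\gamma)$. By \eqref{E:joint}, the $L^2$ norm of $g-\sum_{j\le J}H_j(Q)/j!$ tends to zero as $n\to\infty$ and then $J\to\infty$. Lemma \ref{L:moments} therefore gives
\begin{equation}\label{E:lowdeg}
\int\phi\,d\nu-\int\phi g\,d\gamma\to0
\end{equation}
for every sequence of polynomials $\phi$ of bounded degree and bounded norm in $L^2(\gamma)$.

Finally let $\psi=\min\{1,(\sqrt h-\sqrt g)_+\}$, which is bounded in $H^1(\gamma)$. The Ornstein--Uhlenbeck semigroup $P_t=e^{-t\mathcal N}$ satisfies $0\le P_t\psi\le1$ and $\norm{P_t\psi-\psi}_{L^2(\gamma)}\le C\sqrt t$. Let $\phi=\sum_{j\le d}\Pi_jP_t\psi$. Nelson's hypercontractive inequality gives $\norm{\phi-P_t\psi}_{L^q(\gamma)}\le e^{-td/2}$ with $q=1+e^t>2$. By \eqref{E:lowdeg}, for every $M>0$,
\[
\int\min\{h,M\}\,\phi^2d\gamma\le\int\phi^2d\nu=\int g\phi^2d\gamma+o(1).
\]
Letting $n\to\infty$, $d\to\infty$, $t\to0$ and $M\to\infty$, in this order, gives $\limsup\int(h-g)\psi^2d\gamma\le0$. Since $(h-g)\psi^2\ge\psi^4$, we conclude that $\psi\to0$ in probability. Uniform integrability gives $\int(h-g)_+d\gamma\to0$. Both $h$ and $g$ have integrals tending to $1$, so $h-g\to0$ in $L^1(\gamma)$.
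\end{proof}

\begin{proof}[Proof of Theorem \ref{T:window}]
The function $g$ does not depend on $x_0$. By Proposition \ref{P:density}, $\nu_X$ is within $o(1)$ of the mixture, over $u=U$, of the images of $g\gamma'$ under $\cS_u$. By \eqref{E:U}, the law of $m^{3/2}U$ converges vaguely to $\varpi$.

Let $u=ym^{-3/2}$, and fix $M$ with $\varpi(\{\pm M\})=0$. The image of $g\gamma'$ has density $(g\circ\cS_{-u})\rho_u$. Uniformly in $|y|\le M$, \eqref{E:stable} gives $g\circ\cS_{-u}-g\to0$ in probability, and expanding \eqref{E:rho} gives $\log\rho_u-y\Xi+\varsigma^2y^2/2\to0$ in probability. The functions $ge^{y\Xi-\varsigma^2y^2/2}$ are bounded in $L^2$, and their integrals tend to $1$ by \eqref{E:joint}. By Scheff\'e's argument they approximate the densities in $L^1$, uniformly in $|y|\le M$.

For $|y|>M$ use the statistic \eqref{E:L}. The event $|L-\int L\,d\gamma'|>\sqrt M$ has $\gamma'$-measure $O(1/M)$, while its complement has measure $O(1/M)$ under the image of $g\gamma'$. So these values of $y$ change the mass $1-\Delta_m$ of $\min\{\nu_X,\gamma'\}$ by $O(1/M)$. The formula follows from \eqref{E:joint} on letting $M\to\infty$.

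By Jensen's inequality in $\xi_2$, the limit is at least $\erf(\sigma/\sqrt8)$ for every $\varpi$. The last assertion follows from monotonicity in $m$, by passing to subsequences and letting $\theta\to\infty$.
\end{proof}

\section{Ensembles in $\symmat{\C}$, $\symmat{\R}$ and $i\asymmat{\R}$}\label{S:herm}

Now $\eps=m^3/n$, and we assume it is small unless stated otherwise. We index coordinates by their degrees, so that $x_0$ becomes $x_2$.

\begin{lemma}\label{L:cheb}
For indices between $1$ and $4m$, the variables $W_p=W_p(G)$ satisfy
\[
|\E W_p|\le C,\qquad|\cov(W_p,W_q)|\le C(m\delta_{pq}+\eps),\qquad|\kappa(W_{p_1},\dots,W_{p_k})|\le C_k\eps^{k-2},
\]
the last for $k\ge3$ and $\eps\le c_k$. If $p,q,r$ are even, then $\kappa(W_p,W_q,W_r)\ge pqr/n-C\eps^2$.
\end{lemma}

\begin{proof}
A corner becomes a leaf exactly when its two sides are identified without a twist, and deleting such a pair of sides preserves the weight. The coefficient of $x^{p-2j}$ in $\sT_p$ is $(-1)^j$ times the number of sets of $j$ pairwise nonadjacent corners of a $p$-gon. Two adjacent corners can both be leaves only when $p=2$, and this case is accounted for by the term $n\delta_{p2}$. By inclusion--exclusion, the cumulants of the $W_p$ are sums over connected gluings without leaves. (This cancellation is well known; compare \cite{FS}.)

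In such a gluing there are $k$ strands and $H$ is connected. At most $2s$ vertices have degree at least $3$, so $\varrho\le3s+k$ and $f\le3s+b$. If $b=1$, all degrees are even, because the corners around a vertex trace a closed walk in $H$. Then $\varrho\le2s+k$ and $f\le2s+1$. So $f\le3s$ whenever $s\ge1$, and by Lemma \ref{L:count} these gluings contribute at most $(C_k\eps)^s$. If $s=0$, the graph is a cycle. There are then $O(1)$ gluings for $k=1$, $O(m\delta_{pq})$ for $k=2$, and none for $k\ge3$. Summing over $s\ge k-2$ gives the upper bounds.

For $k=3$ and $s=1$ the surface is a sphere. The twisted edges are those separating polygons of opposite orientations. Their number is even when $p,q,r$ are even, so all weights are nonnegative. There is a leafless plane graph with face degrees $p,q,r$: a theta graph, a figure eight, or two cycles joined by a path. Rotating the three polygons gives $pqr$ distinct untwisted gluings, since an orientation-preserving automorphism fixing three faces is trivial (compare \cite{No}).
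\end{proof}

\begin{lemma}\label{L:herm}
Proposition \ref{P:fisher} applies with $\eta=C\eps$.
\end{lemma}

\begin{proof}
Define $\sU_p$ by $\sum_pz^p\sU_p(x)=(1-zx+z^2)^{-1}$, with $\sU_{-1}=0$. Then
\[
\sT_p=\sU_p-\sU_{p-2},\quad\sT_p'=p\sU_{p-1},\quad x\sU_{p-1}=\sU_p+\sU_{p-2},\quad\sU_i\sU_j=\sum_{l=0}^{\min\{i,j\}}\sU_{i+j-2l}.
\]
Below these polynomials are evaluated at $G$. The derivative of $\sU_{p-1}$ in the direction $A$ is $\sum_{i+j=p-2}\sU_iA\sU_j$. For $1\le l\le4m$ we have $\tr\sU_l=W_l+W_{l-2}+\cdots$, ending with $W_2$ or $W_1$. So $\norm{\tr\sU_l}_4\le Cm$ by Lemma \ref{L:cheb}.

Since $\nabla F_p=\sqrt{p/v}\,\sU_{p-1}$,
\[
K_{pq}=\sqrt{q/p}\,\big(\tfrac1n\tr(\sU_{p-1}\sU_{q-1})-\delta_{pq}\big).
\]
This is $n^{-1}\sqrt{q/p}$ times a sum of at most $p$ terms $\tr\sU_l$ with $l\ge1$. Hence $\norm{K_{pq}}_4\le Cm^2/n$ and $|\kappa(K_{pq},F_q,K_{pr},F_r)|\le Cm^3\eps^2/n^2$.

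Similarly, $B_{pqr}=n^{-2}\sqrt{vq/(pr)}\,\tr\big((\sU_{p-1}\sU_{q-1})'\sU_{r-1}\big)$. The polynomial in the trace is a sum of fewer than $2m$ products of four $\sU$'s, one of which has index less than $\ell=\min\{p,r\}$. Each product expands into $O(\ell m^2)$ terms $\sU_l$, at most $\ell$ of which have $l=0$. Thus
\[
\norm{B_{pqr}}_4\le Cn^{-2}\sqrt{m/(pr)}\;m\ell(n+m^3)\le Cm^{3/2}/n .
\]

Finally, $\E\,GAG=\frac1n((\tr A)I+\omega A^T)$ for deterministic $A$, and $\omega\sU_j^T=\omega^{j+1}\sU_j$. Computing the Laplacian with these identities gives
\[
-\sqrt{vp}\,E_p=\frac1n\sum_{\substack{i+j=p-2\\ i,j\ge1}}\tr\sU_i\,\tr\sU_j+\sum_{\substack{i+j=p-2\\ i,j\ge0}}\omega^{j+1}\big(\tfrac1n\tr(\sU_i\sU_j)-\delta_{ij}\big).
\]
So $\norm{E_p}_2\le Cm^{5/2}/n$. Summing these bounds over the indices proves the lemma.
\end{proof}

We turn to the effect of the norm. The identity $x\sT_p'=p(\sU_p+\sU_{p-2})$ shows that $w(u)=(W_p(e^uG))_p$ solves
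\[
w'=Nw+2n\mathbf e_2,\qquad N_{pq}=p(2-\delta_{pq})\,\I_{\{q\le p,\ p-q\text{ even}\}},
\]
where $\mathbf e_2$ is a coordinate vector. Thus $w(u)=e^{uN}w(0)+2n\int_0^ue^{tN}\mathbf e_2\,dt$. The $p$th row of $N$ has sum at most $p^2$, and in the coordinates $x$ the entries of $N$ are at most $2\sqrt{pq}$.

Let $x\sim\gamma$, and condition on $R$ and $x_2$. If $l\le m$ and $l^2|U|\le1$, the exponential series shows that
\[
((\cS_Ux)_p)_{p\in I_l}=A(x_p)_{p\in I_l}+\beta,\qquad\norm{A-I}\le Cl^2|U|,
\]
where $\beta_p=0$ for odd $p$ and, for even $p\ge4$,
\begin{equation}\label{E:shift}
\sqrt{vp}\,\beta_p=2npU^2\big(1+O(p^2|U|)\big)+O\big(p^2|U|(1+|x_2|)\big).
\end{equation}
For $4\le l\le m$ let $L_l$ be $\sum_{p\in I_l,\,p\text{ even}}\sqrt p\,x_p$, normalized to have variance $1$ under $\gamma$. Conditionally, $L_l\circ\cS_U$ is Gaussian, say with mean $a_l$ and variance $1+b_l$. There is $c_0>0$ such that, when $l^2|U|\le c_0$,
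\begin{equation}\label{E:ab}
a_l=c'nlU^2+O\big(l^2|U|(1+|x_2|)\big)\ \text{ with }c'\asymp1,\qquad|b_l|\le Cl^2|U|\le\tfrac12 .
\end{equation}

\begin{lemma}\label{L:far}
For each $\eta>0$ there is a set $\cE$, independent of $X$, with $\gamma'(\cE)\le C_\eta\eps^2$ and the following property. As $\eps\to0$, $\nu_X(\cE)\to1$ uniformly over deterministic $R$ with $m^2|\log R|>\eta$.
\end{lemma}

\begin{proof}
Let $\cE$ be the event that $L_l>c_\eta n/l^3$ for some power of two $l\in[4,m]$, with $c_\eta>0$ small. Chebyshev's inequality bounds $\gamma'(\cE)$. By \eqref{E:transfer} it suffices to show that $\gamma_X(\cE)\to1$. We may assume $|x_2|\le\eps^{-1/2}$, and then $m^2|U|>\eta/2$.

If $16|U|\le c_0$, take the largest power of two $l\le m$ with $l^2|U|\le c_0$. Then $l^2|U|\ge\min\{c_0/4,\eta/8\}$. Since $n/l^3\ge1/\eps$, \eqref{E:ab} gives $a_l\ge2c_\eta n/l^3\to\infty$, with bounded variance. If $16|U|>c_0$, take $l=4$ and use the identity
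\[
W_4(tG)=t^4W_4(G)+4(t^4-t^2)W_2(G)+2n(t^2-1)^2
\]
with $t=e^U$. It shows that $a_4\ge cn(1+t^4)$, while the standard deviation is $t^4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:herm}]
Put $\xi=nmU^2$, with $x\sim\gamma$, and $\delta=\E\min\{1,\xi\}$. By \eqref{E:U}, $\delta+\eps\asymp\E\min\{1,nm\log^2R\}+\eps$. For every $\alpha>0$,
\begin{equation}\label{E:amgm}
m^2|U|(1+|x_2|)=\sqrt{\eps\xi}\,(1+|x_2|)\le\alpha\xi+\alpha^{-1}\eps(1+x_2^2).
\end{equation}

\emph{The upper bound.} By Pinsker's inequality, $N(\beta,AA^T)$ is within $C(\norm{\beta}+\norm{A-I})$ of $\gamma'$ in total variation. Combining this with \eqref{E:shift} and \eqref{E:amgm}, and using the trivial bound when $m^2|U|>1$, gives $\dtv(\gamma_X,\gamma')\le C(\delta+\eps)$. By \eqref{E:transfer} and Lemma \ref{L:herm}, $\Delta_m\le C(\delta+\eps)$.

\emph{The lower bound by $\delta$.} Lemma \ref{L:far} and \eqref{E:U} imply, for each $\eta>0$ and sufficiently small $\eps$, that
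\begin{equation}\label{E:tail}
\Prob[m^2|U|>\eta]\le2\Delta_m+C_\eta\eps^2.
\end{equation}
Write $L,a,b$ for $L_m,a_m,b_m$. When $m^2|U|\le c_0$, \eqref{E:ab} and \eqref{E:amgm} show that the conditional probability of $L\circ\cS_U>0$ is at least $\frac12+c\min\{1,\xi\}-C\eps(1+x_2^2)$. On the other hand $\gamma_X(L>0)\le\frac12+\Delta_m+C\eps$. Together with \eqref{E:tail}, this gives $\delta\le C(\Delta_m+\eps)$.

\emph{The lower bound by $\eps$.} Suppose that \eqref{E:absurd} holds. Then $\delta=O(\eps)$. By \eqref{E:tail} we may let $\eta\to0$ so slowly that $\cA=\{m^2|U|\le\eta\}$ has probability $1-o(\eps)$. On $\cA$ we have $b^2\le C\min\{\eta^2,\eps\xi\}$. Hence, by \eqref{E:ab} and \eqref{E:amgm},
\begin{equation}\label{E:small}
\E\min\{1,|a|\}\I_\cA=O(\eps),\qquad\E\big(b^2+|b|\min\{1,|a|\}\big)\I_\cA=o(\eps).
\end{equation}
Fix $t\in\R$, and let $\Phi(x)$ be the average of $e^{itL(\cS_Ux)}$ over $R$. By \eqref{E:small},
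\begin{equation}\label{E:cf1}
e^{t^2/2}\int\Phi\,d\gamma=\E\,e^{ita}\I_\cA-\frac{t^2}2\E\,b\I_\cA+o(\eps).
\end{equation}
Also $\Phi-e^{itL}$ is bounded and tends to zero in $\gamma$-probability, so its integral against $\nu-\gamma$ is $o(\eps)$ by \eqref{E:hell}.

Let $\kappa_j$ be the cumulants of $L$ under $\nu$. Proposition \ref{P:fisher} gives $\kappa_1=O(\eps)$ and $\kappa_2=1+O(\eps)$. Lemma \ref{L:cheb} gives $\kappa_3\asymp\eps$ and $\kappa_j=O_j(\eps^2)$ for $j\ge4$. Expand $e^{itL+t^2/2}$ in Hermite polynomials of $L$ up to order $J$. Since all moments of $L$ converge, the remainder tends to zero in $L^2(\nu+\gamma)$ as $\eps\to0$ and then $J\to\infty$. So \eqref{E:hell} gives
\begin{equation}\label{E:cf2}
e^{t^2/2}\int\Phi\,d(\nu-\gamma)=it\kappa_1-\frac{t^2}2(\kappa_2-1)-\frac{it^3}6\kappa_3+o(\eps).
\end{equation}
But $\int\Phi\,d\nu=\int e^{itL}d\nu_X=e^{-t^2/2}+o(\eps)$. Adding \eqref{E:cf1} and \eqref{E:cf2}, we obtain
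\[
\E\,e^{ita}\I_\cA=\frac{it^3}6\kappa_3+(\text{a polynomial in $t$ of degree at most }2)+o(\eps).
\]
Taking a third forward difference and a fourth central difference at $t=0$ gives
\[
\E(e^{ia}-1)^3\I_\cA=i\kappa_3+o(\eps),\qquad\E|e^{ia}-1|^4\I_\cA=o(\eps).
\]
By \eqref{E:small}, $\E|e^{ia}-1|^2\I_\cA=O(\eps)$. The Cauchy--Schwarz inequality now forces $\kappa_3=o(\eps)$, a contradiction. This completes the two-sided estimate.

\emph{Above the threshold.} Let $M=m/n^{1/3}\to\infty$. By monotonicity we may assume $M\le\log n$. Apply Lemma \ref{L:far} with $\eta=1$ and $m'=\lfloor M^{-1/8}n^{1/3}\rfloor$ in place of $m$. It gives a set of vanishing $\gamma'$-measure whose conditional $\nu_X$-probability tends to $1$ when $m'^2|\log R|>1$. It suffices to find a second such set for the other values of $R$, for which $|W_2(X)|\le CM^{1/4}n^{1/3}$.

Let $M^{1/2}n^{1/3}\le l\le m/4$, and write $l^{-4}\sU_{l-1}^4=c_{l,0}+\sum_{1\le j<2l}c_{l,j}\sT_{2j}$. Here $c_{l,j}$ is the probability that $i_1+i_2-i_3-i_4=j$ for independent uniform elements of $\{1,\dots,l\}$. So $0\le c_{l,j}\le1/l$, $c_{l,j}\asymp1/l$ for $j\le l$, and $c_{l,0}-c_{l,1}=l^{-3}$. Since $\tr\sU_{l-1}(X)^4\ge0$,
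\[
\sum_{j\ge2}c_{l,j}W_{2j}(X)\ge-\frac n{l^3}-\frac{|W_2(X)|}l\ge-1
\]
for large $n$ and all such $l$. The Gaussian variables $\sum_{j\ge2}c_{l,j}Z_{2j}$ have bounded means, variances $\asymp1$, and covariances $O(l/l')$ for $l<l'$. Choose $k$ values of $l$ whose successive ratios tend to infinity. The Gaussian vector satisfies all $k$ inequalities with probability at most $(1-c)^k+o(1)$. Since $k$ is arbitrary, the set where the inequality holds for all such $l$ has vanishing Gaussian measure. Hence $\Delta_m\to1$.
\end{proof}

\end{document}
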